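\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Clamped plate equations on Lipschitz domains]{Liouville type theorem for the clamped biharmonic Lane-Emden equation above a Lipschitz graph and a priori estimates in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper deals with the biharmonic Lane-Emden equation under the clamped boundary condition
\[
\Delta^{2}u=|u|^{p}\quad\text{in }\Omega_{\gamma},\qquad u=|\nabla u|=0\quad\text{on }\partial\Omega_{\gamma},
\]
where $\Omega_{\gamma}\subset\R^{n}$ is the region above the graph of an arbitrary Lipschitz function, $n\geq2$ and $p>1$ is Sobolev subcritical. The Green's function of this problem may change sign. We first bound the positive part of $\Delta u$ near the boundary and prove a nonlinear Hopf type lemma. From these we deduce that $u\equiv0$, with no hypothesis on the sign or the growth of $u$. As an application, we obtain Gidas-Spruck type a priori estimates for superlinear clamped plate problems in every bounded Lipschitz domain and in the whole subcritical range: in $H^{2}$ for all $n\geq2$, and in $L^{\infty}$ for $2\leq n\leq7$. Reichel and Weth proved such estimates for $C^{4}$ domains. An existence theorem for non-variational problems follows.
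\end{abstract}
\maketitle
{\small {\bf Keywords:} Clamped plate equation; Liouville theorems; Lipschitz domains; a priori estimates; Hopf type lemma; Dirichlet problems.}

\section{Introduction}

\subsection{Liouville theorems on Lipschitz epigraphs}

Let $n\geq2$, let $\gamma:\R^{n-1}\to\R$ have Lipschitz constant at most $L$, and put
\[
\varrho(x):=x_{n}-\gamma(x'),\qquad \Omega_{\gamma}:=\{x=(x',x_{n})\in\R^{n}\,|\,\varrho(x)>0\}.
\]
Our first subject is the Dirichlet (clamped) problem
\begin{equation}\label{PDE}
\begin{cases}
\Delta^{2}u=g(u):=c_{+}(u^{+})^{p}+c_{-}(u^{-})^{p} & \text{in }\Omega_{\gamma},\\
u=|\nabla u|=0 & \text{on }\partial\Omega_{\gamma},
\end{cases}
\end{equation}
where $c_{\pm}>0$ and $s^{\pm}:=\max\{\pm s,0\}$. The model case is $g(u)=|u|^{p}$. Throughout the paper, $p$ is subcritical:
\begin{equation}\label{sub}
1<p<+\infty\quad\text{if }n\leq4,\qquad 1<p<\frac{n+4}{n-4}\quad\text{if }n\geq5.
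\end{equation}
We write
\[
a:=\frac{4}{p-1},\qquad \kappa:=a(p+1)-n=2a+4-n.
\]
For $p>1$, condition \eqref{sub} says exactly that $\kappa>0$. A \emph{solution} of \eqref{PDE} is a function $u\in H^{2}_{loc}(\R^{n})$ that vanishes a.e.\ outside $\Omega_{\gamma}$ and satisfies the equation in $\Omega_{\gamma}$ in the sense of distributions.

Since the work of Gidas and Spruck \cite{GS}, Liouville theorems have been the standard route to a priori estimates for superlinear problems. In the whole space, the fourth order result is due to Lin; see Wei and Xu \cite{WX} for higher orders.

\begin{thm}[\cite{Lin}]\label{Lin}
Suppose $n\geq5$ and $1<p<\frac{n+4}{n-4}$. Then zero is the only nonnegative classical solution of $\Delta^{2}u=u^{p}$ in $\R^{n}$.
\end{thm}

On a half space, Reichel and Weth \cite{RW} proved the Liouville theorem for bounded nonnegative solutions of the polyharmonic Dirichlet problem. Boundedness was removed in \cite{RW1} and, in a range of exponents containing the critical one, by Fang and Chen \cite{FC}. These results rest on Boggio's explicit positive Green's function and on the symmetries of the half space.

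When the boundary is not $C^{1}$, blowing up no longer produces a half space. For the Laplacian, McKenna and Reichel \cite{McR} obtained a priori bounds in Lipschitz domains below an exponent that depends on the domain. Dai and Qin \cite{DQ2} used the method of scaling spheres to prove Liouville theorems in cones and other radially convex domains, and derived a priori estimates in domains whose blow-ups are cones. For orders greater than two, their setting is the Navier problem, which splits into second order equations with a maximum principle. The clamped problem has no such splitting, and its Green's function changes sign already in a rectangle (see \cite{GGS}). As far as we know, the Liouville problem for \eqref{PDE} has remained open even for general convex cones, and so has the question of a priori bounds for clamped plates in Lipschitz domains.

We settle both questions. Two estimates take the place of the positivity of the Green's function. The first says that $(\Delta u)^{+}$ cannot concentrate at the boundary.

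\begin{thm}[Boundary estimate]\label{Thm-bdry}
Assume \eqref{sub} and $\gamma(0)=0$, and let $R_{0}:=16(2+L)$. Every solution of \eqref{PDE} satisfies
\begin{equation}\label{bdry}
\int_{|x'|<2}\ \sup_{0<s<1}\big[(\Delta u)^{+}(x',\gamma(x')+s)\big]^{2}dx'\leq C\Big(1+\int_{B_{R_{0}}}|u|^{p+1}dx\Big),
\end{equation}
where $C$ depends only on $n$, $p$, $c_{\pm}$ and $L$.
\end{thm}

The second says that $(\Delta u)^{+}$ is large near every point where $|u|$ reaches its natural size $\varrho^{-a}$.

\begin{thm}[Hopf type lemma]\label{Thm-Hopf}
Assume \eqref{sub} and let $0<\eps<1$. There are $K\geq12$ and $c>0$, depending only on $\eps$, $n$, $p$, $c_{\pm}$ and $L$, with the following property. If $u$ solves \eqref{PDE}, $x\in\Omega_{\gamma}$, $r:=\varrho(x)$ and $|u(x)|\geq\eps r^{-a}$, then
\begin{equation}\label{Hopf}
\frac{1}{|B_{Kr}|}\int_{B_{Kr}(x)}(\Delta u)^{+}dy\geq c\,r^{-a-2}.
\end{equation}
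\end{thm}

Together they show that a thin boundary layer carries only a small fraction of the energy. This leads to our main result.

\begin{thm}\label{Thm-Liouville}
Assume $n\geq2$ and \eqref{sub}, and let $\gamma$ be any Lipschitz function on $\R^{n-1}$. If $u$ is a solution of \eqref{PDE}, then $u\equiv0$.
\end{thm}

\begin{rem}
The Lipschitz constant is arbitrary, and $u$ may change sign or be unbounded. In particular, the theorem covers all convex cones and all wedges of opening less than $2\pi$. The assumption $c_{-}>0$ cannot be dropped, because $u=-(x_{n}^{+})^{2}$ solves the clamped problem for $\Delta^{2}u=(u^{+})^{p}$ in a half space.
\end{rem}

\begin{rem}
Several ingredients have a history. The first step of the proof of Theorem \ref{Thm-bdry} is a local form of the translation identity of Esteban and Lions \cite{EL}, which we derive by difference quotients as in Savar\'{e} \cite{Sav}. It is classical that Hopf's lemma gives nonexistence for a clamped problem once $\Delta u=0$ on a smooth boundary; see Oswald \cite{O} and \cite[Chapter 7]{GGS}. Averages of an extended solution over balls that cross the boundary were used for Navier problems in \cite{CFL,DQ1}. There the extension is odd, whereas the clamped condition allows the extension by zero, which needs no flat boundary.
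\end{rem}

\subsection{A priori estimates and existence of solutions in bounded domains}

Let $\Omega\subset\R^{n}$ be a bounded Lipschitz domain, that is, $\Omega$ coincides near each boundary point with a rotated Lipschitz epigraph. Consider
\begin{equation}\label{BVP}
\mathcal{L}u:=\Delta^{2}u+\sum_{|\beta|\leq2}b_{\beta}(x)\partial^{\beta}u=f(x,u)+t\quad\text{in }\Omega,\qquad u\in H^{2}_{0}(\Omega),
\end{equation}
where $t\geq0$ is a constant, $\|b_{\beta}\|_{L^{\infty}(\Omega)}\leq\Lambda$ and $f$ is a Carath\'{e}odory function. We impose the following condition.

\smallskip
\noindent$(\mathbf{f})$ There are positive functions $h,k\in C(\overline{\Omega})$ and a bounded function $\omega$ with $\omega(s)\to0$ as $s\to+\infty$, such that
\[
\big|f(x,s)-h(x)(s^{+})^{p}-k(x)(s^{-})^{p}\big|\leq\omega(|s|)\,(1+|s|^{p}),\qquad\forall\,x\in\Omega,\ s\in\R.
\]

This is the asymptotic condition of Reichel and Weth \cite{RW}, who proved $L^{\infty}$ bounds when $\partial\Omega\in C^{4}$. Earlier bounds concerned radial solutions in a ball \cite{O,Sor}. Faster growing nonlinearities in dimension four have been treated in balls and, under additional hypotheses, in smooth domains \cite{DSS,MR}. Theorem \ref{Thm-Liouville} allows us to pass from $C^{4}$ to Lipschitz boundaries with no loss in the range of $p$.

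\begin{thm}\label{Thm-apriori}
Assume $n\geq2$, \eqref{sub} and $(\mathbf{f})$, and let $\Omega$ be a bounded Lipschitz domain. There is a constant $C=C(n,p,\Omega,\Lambda,h,k,\omega)$ such that, whenever $t\geq0$ and $u$ is a weak solution of \eqref{BVP},
\begin{equation}\label{H2}
t+\|u\|_{H^{2}(\Omega)}\leq C.
\end{equation}
If $n\leq7$, then also
\begin{equation}\label{Linfty}
\|u\|_{L^{\infty}(\Omega)}\leq C.
\end{equation}
\end{thm}

\begin{rem}
The range of $p$ in \eqref{Linfty} cannot be enlarged to include the critical exponent. Let $n\geq5$ and $p=\frac{n+4}{n-4}$. Let $U_{\lambda}$ be the standard positive solutions of $\Delta^{2}U=U^{p}$ in $\R^{n}$, concentrating at $x_{0}\in\Omega$ as $\lambda\to+\infty$, and let $\chi\in C_{c}^{\infty}(\Omega)$ equal $1$ near $x_{0}$. Then $u=\chi U_{\lambda}$ solves $\Delta^{2}u=|u|^{p}+e_{\lambda}(x)$ with $\|e_{\lambda}\|_{L^{\infty}}\to0$, while $\|u\|_{L^{\infty}}\to+\infty$.
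\end{rem}

\begin{rem}
The restriction $n\leq7$ enters only through the linear theory. For $n\geq8$, the boundedness of solutions of the linear clamped problem in arbitrary domains is listed as an open question in \cite{BM}, and we claim only \eqref{H2}. Also, \cite{RW} treats operators of every even order with more general coefficients. Our argument uses the subharmonicity of $\Delta u$, and we leave open whether Theorem \ref{Thm-Liouville} holds for $(-\Delta)^{m}$ with $m\geq3$.
\end{rem}

As in the smooth case \cite{RW1}, the a priori estimate yields solutions through degree theory. The operator $\mathcal{L}$ need not be symmetric.

\begin{thm}\label{Thm-existence}
In the setting of Theorem \ref{Thm-apriori}, suppose that $\mathcal{L}$ is injective on $H^{2}_{0}(\Omega)$ and that $f(x,s)=o(|s|)$ as $s\to0$, uniformly in $x$. Then $\mathcal{L}u=f(x,u)$ has a nontrivial solution $u\in H^{2}_{0}(\Omega)$.
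\end{thm}

Section 2 collects local estimates. Theorem \ref{Thm-bdry} is proved in Section 3, and Theorem \ref{Thm-Hopf} in Section 4. In Section 5 we combine them to obtain Theorem \ref{Thm-Liouville}. Section 6 contains the proofs of Theorems \ref{Thm-apriori} and \ref{Thm-existence}.

In Sections 2--5, the letter $C$ stands for positive constants depending only on $n$, $p$, $c_{\pm}$ and $L$, unless another dependence is indicated. We write $B_{r}=B_{r}(0)$ and $\|\cdot\|_{q}=\|\cdot\|_{L^{q}(\R^{n})}$. The function $\varrho$ has Lipschitz constant at most $A:=\sqrt{1+L^{2}}$, so $\varrho/A\leq\dist(\cdot,\partial\Omega_{\gamma})\leq\varrho$ in $\Omega_{\gamma}$.

\section{Local estimates}

The three lemmas of this section are of a standard type.

\begin{lem}\label{lem-test}
Let $\tau\geq0$, and let $v\in L^{p}_{loc}(B_{2R}(y))$ satisfy $\Delta^{2}v=g(v)+\tau$ in $B_{2R}(y)$. Then
\[
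\tau+R^{-n}\int_{B_{R}(y)}|v|^{p}dx\leq CR^{-\frac{4p}{p-1}}.
\]
\end{lem}

\begin{proof}
Take an integer $\ell\geq\frac{4p}{p-1}$ and a standard cut-off function $\eta\in C_{c}^{\infty}(B_{2R}(y))$ with $\eta=1$ on $B_{R}(y)$. Then $|\Delta^{2}\eta^{\ell}|\leq CR^{-4}\eta^{\ell/p}$. Test the equation with $\eta^{\ell}$ and apply Young's inequality.
\end{proof}

\begin{lem}\label{lem-int}
Let $O\subset\R^{n}$ be open, and let $v\in H^{2}_{loc}(O)$ solve $\Delta^{2}v=g(v)$ in $O$. Then $v\in C^{4}(O)$. If $O\neq\R^{n}$, then
\begin{equation}\label{int0}
|v(x)|\leq C\dist(x,\partial O)^{-a},\qquad|\nabla v(x)|\leq C\dist(x,\partial O)^{-a-1}.
\end{equation}
If $O=\R^{n}$, then $v\equiv0$.
\end{lem}

\begin{proof}
We have $v\in L^{p+1}_{loc}$ and $p+1>\frac{n(p-1)}{4}$, so the usual bootstrap gives $v\in L^{\infty}_{loc}$. Since $g\in C^{1}$, it follows that $v\in C^{4}$.

Suppose first that $O=\R^{n}$ and that $v$ and $\nabla v$ are bounded. If $n\leq4$, Lemma \ref{lem-test} gives $v\equiv0$ as $R\to+\infty$. If $n\geq5$, we first show that $v\geq0$, a fact also proved in \cite{RW}. The function $-\Delta v$ is superharmonic, and its averages over $B_{R}(x)$ are $O(1/R)$ by the divergence theorem. Hence $-\Delta v\geq0$. The averages of $v$ over $B_{R}(x)$ tend to zero by Lemma \ref{lem-test}, so $v\geq0$. Theorem \ref{Lin}, applied to a multiple of $v$, now gives $v\equiv0$.

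For $O\neq\R^{n}$, put $M:=\sum_{i=0}^{3}|\nabla^{i}v|^{\frac{1}{a+i}}$. We claim that $M\leq C/\dist(\cdot,\partial O)$. If not, the doubling lemma \cite[Lemma 5.1]{PQS} provides solutions $v_{j}$ in open sets $O_{j}$ and points $x_{j}$ such that, with $\lambda_{j}:=1/M_{j}(x_{j})$,
\[
B_{j\lambda_{j}}(x_{j})\subset O_{j},\qquad M_{j}\leq2M_{j}(x_{j})\ \text{ in }B_{j\lambda_{j}}(x_{j}).
\]
By interior estimates, a subsequence of $\lambda_{j}^{a}v_{j}(x_{j}+\lambda_{j}\,\cdot)$ converges in $C^{3}_{loc}(\R^{n})$ to an entire solution with $M\leq2$ and $M(0)=1$. This contradicts the previous paragraph, and \eqref{int0} follows. The last assertion is obtained by applying \eqref{int0} in large balls.
\end{proof}

In particular, every solution of \eqref{PDE} belongs to $C^{4}(\Omega_{\gamma})$ and satisfies
\begin{equation}\label{int}
|u|\leq C\varrho^{-a},\qquad|\nabla u|\leq C\varrho^{-a-1}\qquad\text{in }\Omega_{\gamma}.
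\end{equation}

\begin{lem}\label{lem-Cacc}
Let $O$ be open, and let $v\in H^{2}_{loc}(\R^{n})$ satisfy $\zeta v\in H^{2}_{0}(O)$ for all $\zeta\in C_{c}^{\infty}(\R^{n})$. Suppose that in $O$ the distribution $\Delta^{2}v$ is a function with
\[
|\Delta^{2}v|\leq\Lambda_{0}\big(1+|v|^{p}+|\nabla v|+|\nabla^{2}v|\big).
\]
Then, for every $R>0$,
\[
\|v\|^{2}_{H^{2}(B_{R})}\leq C(n,p,\Lambda_{0},R)\Big(1+\int_{B_{2R}}|v|^{p+1}dx\Big).
\]
\end{lem}

\begin{proof}
Let $\eta\in C_{c}^{\infty}(B_{2R})$, $0\leq\eta\leq1$, $\eta=1$ on $B_{R}$. Put $X:=\|\eta^{2}\Delta v\|_{2}$ and $Y:=\|v\|_{L^{2}(B_{2R})}$. Integration by parts gives $\|\eta\nabla v\|_{2}^{2}\leq2XY+CY^{2}$. From $\|\nabla^{2}(\eta^{2}v)\|_{2}=\|\Delta(\eta^{2}v)\|_{2}$ we then get $\|\eta^{2}\nabla^{2}v\|_{2}\leq C(X+Y)$. Testing with $\eta^{4}v$ yields
\[
X^{2}\leq CX\big(\|\eta\nabla v\|_{2}+Y\big)+CY(X+Y)+C\int_{B_{2R}}\big(|v|+|v|^{p+1}\big)dx.
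\]
We conclude by Young's inequality and $|v|+v^{2}\leq2(1+|v|^{p+1})$.
\end{proof}

A compactly supported function in $H^{2}(\R^{n})$ that vanishes outside $\Omega_{\gamma}$ belongs to $H^{2}_{0}(\Omega_{\gamma})$, as one sees by translating it upward and mollifying. Such functions are therefore admissible test functions in \eqref{PDE}, and Lemma \ref{lem-Cacc} applies to solutions of \eqref{PDE}.

\section{Boundary estimate for $\Delta u$}

This section is devoted to Theorem \ref{Thm-bdry}. Let $R:=4(2+L)$, so that $R_{0}=4R$ and
\[
Z:=\{x\,|\,|x'|<4,\ 0<\varrho(x)<4\}\subset B_{R}.
\]
Put $\mathcal{E}:=1+\int_{B_{R_{0}}}|u|^{p+1}dx$. By Lemma \ref{lem-Cacc},
\begin{equation}\label{3-1}
\|u\|^{2}_{H^{2}(B_{2R})}\leq C\mathcal{E}.
\end{equation}

\textbf{\emph{Step 1.}} We show that
\begin{equation}\label{3-2}
\limsup_{t\to0+}\frac{1}{t}\int_{Z\cap\{\varrho<t\}}|\Delta u|^{2}dx\leq C\mathcal{E}.
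\end{equation}
For $0<t<1$ and any function $v$, write $v_{t}(x):=v(x-te_{n})$. Fix $\eta\in C_{c}^{\infty}(B_{2R})$ with $0\leq\eta\leq1$ and $\eta=1$ on $B_{R}$, and set
\[
U:=\eta u,\qquad\varphi:=U-U_{t}.
\]
Since $\Omega_{\gamma}+te_{n}\subset\Omega_{\gamma}$, the function $\varphi$ vanishes outside $\Omega_{\gamma}$. It is supported in $B_{2R+1}$, and \eqref{3-1} gives
\begin{equation}\label{3-3}
\|\varphi\|_{H^{1}(\R^{n})}\leq t\|U\|_{H^{2}(\R^{n})}\leq Ct\,\mathcal{E}^{1/2}.
\end{equation}
Using $\|\Delta U_{t}\|_{2}=\|\Delta U\|_{2}$ and testing the equation with $\eta\varphi$, we obtain
\begin{equation}\label{3-4}
\frac12\|\Delta\varphi\|_{2}^{2}=\int\Delta U\,\Delta\varphi\,dx=\int g(u)\eta\varphi\,dx+I,
\end{equation}
where
\[
I:=\int(2\nabla\eta\cdot\nabla u+u\Delta\eta)\Delta\varphi\,dx-\int\Delta u\,(2\nabla\eta\cdot\nabla\varphi+\varphi\Delta\eta)\,dx.
\]
After one integration by parts in the first integral, \eqref{3-1} and \eqref{3-3} show that $|I|\leq Ct\mathcal{E}$.

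Next, we have
\begin{equation}\label{3-5}
\varphi=\eta(u-u_{t})+(\eta-\eta_{t})u_{t},\qquad|\eta-\eta_{t}|\leq Ct\,\mathbf{1}_{B_{2R+1}}.
\end{equation}
By H\"{o}lder's inequality, the second term contributes at most $Ct\mathcal{E}$ to $\int g(u)\eta\varphi\,dx$. For the first term, let $F(s):=\int_{0}^{s}g$ and $V:=(|u|+|u_{t}|)^{p-1}$. Taylor's formula gives
\[
g(u)(u-u_{t})\leq F(u)-F(u_{t})+CV(u-u_{t})^{2}.
\]
A change of variables gives
\[
\int\eta^{2}\big(F(u)-F(u_{t})\big)dx=\int\big(\eta^{2}(x)-\eta^{2}(x+te_{n})\big)F(u)\,dx\leq Ct\mathcal{E}.
\]
Moreover, by \eqref{3-5} and H\"{o}lder's inequality,
\[
\int\eta^{2}V(u-u_{t})^{2}dx\leq C\mathcal{E}^{\frac{p-1}{p+1}}\|\varphi\|_{p+1}^{2}+Ct^{2}\mathcal{E}.
\]
Because $p$ is subcritical, $\|\varphi\|_{p+1}^{2}\leq\delta\|\Delta\varphi\|_{2}^{2}+C_{\delta}\|\varphi\|_{2}^{2}$ for every $\delta>0$. We choose $\delta$ small in terms of $\mathcal{E}$, insert these bounds into \eqref{3-4} and use \eqref{3-3}. This gives
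\[
\|\Delta\varphi\|_{2}^{2}\leq Ct\mathcal{E}+C'(\mathcal{E})\,t^{2},
\]
where only the second constant depends on $\mathcal{E}$. On $Z\cap\{\varrho<t\}$ we have $U_{t}=0$ and $U=u$, so $\Delta\varphi=\Delta u$ there. This proves \eqref{3-2}.

\textbf{\emph{Step 2.}} We now carry \eqref{3-2} into the domain. We use Dahlberg's theorem \cite{D1,D2} in the following form. If $D$ is a bounded Lipschitz domain, $H\in C(\overline{D})$ is harmonic in $D$, and
\[
H^{*}(\xi):=\sup\big\{|H(y)|\ \big|\ y\in D,\ |y-\xi|\leq2A\dist(y,\partial D)\big\},\qquad\xi\in\partial D,
\]
then $\|H^{*}\|_{L^{2}(\partial D)}\leq C\|H\|_{L^{2}(\partial D)}$. Here $C$ depends only on $n$, $A$ and the Lipschitz character of $D$.

By \eqref{3-2} and Fubini's theorem, there are numbers $t_{j}\in(0,1)$ with $t_{j}\to0$ and
\[
\int_{|x'|<4}|\Delta u(x',\gamma(x')+t_{j})|^{2}dx'\leq C\mathcal{E}.
\]
By \eqref{3-1} and Fubini's theorem, there is $\rho\in(3,4)$ such that the surface integrals of $|\Delta u|^{2}$ over $Z\cap\{|x'|=\rho\}$ and $Z\cap\{\varrho=\rho\}$ are at most $C\mathcal{E}$. The cylinders
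\[
D_{j}:=\{x\,|\,|x'|<\rho,\ t_{j}<\varrho(x)<\rho\}
\]
are Lipschitz domains whose character is controlled by $n$ and $L$. They satisfy $\overline{D_{j}}\subset\Omega_{\gamma}$ and $\|\Delta u\|^{2}_{L^{2}(\partial D_{j})}\leq C\mathcal{E}$.

Let $H_{j}$ be the harmonic function in $D_{j}$ with boundary values $(\Delta u)^{+}$. Since $\Delta(\Delta u)=g(u)\geq0$, the maximum principle gives $(\Delta u)^{+}\leq H_{j}$ in $D_{j}$. For $|x'|<2$ and $t_{j}<s<1$, the point $(x',\gamma(x')+s)$ has distance at least $(s-t_{j})/A$ from $\partial D_{j}$. Therefore
\[
\sup_{t_{j}<s<1}(\Delta u)^{+}(x',\gamma(x')+s)\leq H_{j}^{*}(x',\gamma(x')+t_{j}).
\]
We square, integrate over $|x'|<2$ and apply Dahlberg's theorem. Letting $j\to\infty$, we obtain \eqref{bdry} by Fatou's lemma. Theorem \ref{Thm-bdry} is proved.

\section{A Hopf type lemma}

We turn to Theorem \ref{Thm-Hopf}. The function $r^{a}u(x+r\,\cdot)$ solves \eqref{PDE} in an epigraph with the same bound $L$. We may thus assume that $x=0$, $\varrho(0)=1$ and $|u(0)|\geq\eps$. Let $\theta:=\frac{1}{2A}\leq\frac12$. Then $\varrho\geq\frac12$ in $B_{\theta}$, while $B_{\theta}(-2e_{n})$ lies outside $\Omega_{\gamma}$. By \eqref{int}, $|\nabla u|\leq C$ in $B_{\theta}$, and hence
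\begin{equation}\label{4-1}
\int_{B_{\theta}}|u|\,dy\geq c_{1}\eps^{n+1}
\end{equation}
for some $c_{1}=c_{1}(n,p,c_{\pm},L)>0$.

Let $K\geq12$, to be fixed later, and put $\mu:=\int_{B_{K}}(\Delta u)^{+}dy$. Let $N\in H^{1}_{0}(B_{K})$ solve $-\Delta N=(\Delta u)^{+}$. Then $N\geq0$, and testing with $(K^{2}-|y|^{2})/(2n)$ gives
\begin{equation}\label{4-2}
\int_{B_{K}}N\,dy\leq\frac{K^{2}\mu}{2n}.
\end{equation}
The clamped condition means that $u$, extended by zero, lies in $H^{2}(B_{K})$. So $\Delta u$ has no singular part on $\partial\Omega_{\gamma}$, and $v:=u+N$ satisfies
\[
-\Delta v=(\Delta u)^{-}\geq0\qquad\text{in the whole ball }B_{K}.
\]

We first bound $v$ from below. By \eqref{int}, $v^{-}\leq u^{-}\leq C\varrho^{-a}\mathbf{1}_{\Omega_{\gamma}}$. Put $q:=\frac{1}{2a}$. Integration along vertical segments gives
\[
\frac{1}{|B_{K}|}\int_{B_{K}}(v^{-})^{q}dy\leq\frac{C}{|B_{K}|}\int_{B_{K}\cap\Omega_{\gamma}}\varrho^{-1/2}dy\leq CK^{-1/2}.
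\]
The local maximum principle for the subsolution $-v$ holds with every exponent $q>0$; see \cite[Theorem 4.1]{HL}. It yields
\[
v^{-}\leq C_{1}K^{-a}\qquad\text{a.e.\ in }B_{K/2},
\]
with $C_{1}$ independent of $K$. Thus $W:=v+C_{1}K^{-a}$ is nonnegative and superharmonic in $B_{K/2}$.

Now we average over balls centered outside the domain. For $z\in B_{\theta}(-2e_{n})$ we have $u(z)=0$ and $B_{\theta}\subset B_{3}(z)\subset B_{K/2}$. For almost every such $z$, the mean value inequality gives
\[
\int_{B_{\theta}}W\,dy\leq\int_{B_{3}(z)}W\,dy\leq|B_{3}|\,W(z)=|B_{3}|\big(N(z)+C_{1}K^{-a}\big).
\]
We integrate in $z$ and use \eqref{4-2}. Since $|u|\leq W+N+C_{1}K^{-a}$ in $B_{\theta}$, it follows that
\begin{equation}\label{4-3}
\int_{B_{\theta}}|u|\,dy\leq C_{2}\big(K^{2}\mu+K^{-a}\big),
\end{equation}
with $C_{2}$ independent of $K$. Fix $K$ so large that $C_{2}K^{-a}\leq\frac12c_{1}\eps^{n+1}$. Then \eqref{4-1} and \eqref{4-3} give $\mu\geq c_{1}\eps^{n+1}/(2C_{2}K^{2})$, which is \eqref{Hopf}. Theorem \ref{Thm-Hopf} is proved.

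\section{The proof of Theorem \ref{Thm-Liouville}}

Let $u$ solve \eqref{PDE}. For a measurable set $S$, write $E(S):=\int_{S}|u|^{p+1}dx$.

\emph{Step 1. Energy near a boundary point.} We claim that for every $\delta>0$ there is $C_{\delta}$ such that
\begin{equation}\label{5-1}
E(B_{r}(z))\leq\delta E(B_{R_{0}r}(z))+C_{\delta}r^{-\kappa},\qquad\forall\,z\in\partial\Omega_{\gamma},\ r>0.
\end{equation}
It is essential that $R_{0}$ does not depend on $\delta$. By translation and scaling, we may take $z=0$ and $r=1$. Let $\mathcal{E}$ be as in Section 3. Fix $\eps\in(0,1)$, let $K$ and $c$ be given by Theorem \ref{Thm-Hopf}, and take $s>0$ so small that $s':=(1+AK)s<1$. We split $B_{1}\cap\Omega_{\gamma}$ into the three sets
\begin{align*}
S_{1}&:=B_{1}\cap\{\varrho\geq s\},\\
S_{2}&:=B_{1}\cap\{0<\varrho<s,\ |u|<\eps\varrho^{-a}\},\\
S_{3}&:=B_{1}\cap\{0<\varrho<s,\ |u|\geq\eps\varrho^{-a}\}.
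\end{align*}

By \eqref{int}, we have $E(S_{1})\leq Cs^{-2a-4}$.

On $S_{2}$ we have $|u|^{p+1}\leq\eps^{p-1}u^{2}\varrho^{-4}$. For almost every $x'$, the function $\psi(\sigma):=u(x',\gamma(x')+\sigma)$ lies in $H^{2}_{loc}(\R)$ and vanishes for $\sigma\leq0$. It therefore obeys Hardy's inequality $\int_{0}^{1}\psi^{2}\sigma^{-4}d\sigma\leq\frac{16}{9}\int_{0}^{1}(\psi'')^{2}d\sigma$. Together with \eqref{3-1}, this gives
\[
E(S_{2})\leq C\eps^{p-1}\mathcal{E}.
\]

To treat $S_{3}$, let $w:=(\Delta u)^{+}\mathbf{1}_{T}$, where $T:=\{|x'|<2,\ 0<\varrho<s'\}$. Theorem \ref{Thm-bdry} gives $\|w\|_{2}^{2}\leq Cs'\mathcal{E}$. If $x\in S_{3}$, then $B_{K\varrho(x)}(x)\cap\Omega_{\gamma}\subset T$, and $\Delta u=0$ a.e.\ outside $\Omega_{\gamma}$. So Theorem \ref{Thm-Hopf} shows that the Hardy-Littlewood maximal function of $w$ satisfies $\mathcal{M}w(x)\geq c\varrho(x)^{-a-2}$. In view of \eqref{int},
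\[
|u(x)|^{p+1}\leq C\varrho(x)^{-2a-4}\leq Cc^{-2}\big(\mathcal{M}w(x)\big)^{2},\qquad\forall\,x\in S_{3}.
\]
Since $\mathcal{M}$ is bounded on $L^{2}(\R^{n})$, we get $E(S_{3})\leq Cc^{-2}s'\mathcal{E}$.

Adding the three bounds, we arrive at
\[
E(B_{1})\leq C\big(\eps^{p-1}+c^{-2}(1+AK)s\big)\big(1+E(B_{R_{0}})\big)+Cs^{-2a-4}.
\]
We choose first $\eps$ and then $s$ small, and \eqref{5-1} follows.

\emph{Step 2. A universal bound.} Put $P:=3R_{0}+2$. For every $\delta>0$ there is $C_{\delta}$ such that
\begin{equation}\label{5-2}
E(B_{r}(x))\leq\delta E(B_{Pr}(x))+C_{\delta}r^{-\kappa},\qquad\forall\,x\in\R^{n},\ r>0.
\end{equation}
Indeed, if $B_{2r}(x)$ does not meet $\partial\Omega_{\gamma}$, then $|u|\leq Cr^{-a}$ in $B_{r}(x)$ by \eqref{int}. Otherwise, we pick $z\in B_{2r}(x)\cap\partial\Omega_{\gamma}$ and apply \eqref{5-1} to $B_{3r}(z)\supset B_{r}(x)$.

We remove the first term on the right of \eqref{5-2} by Simon's covering argument \cite{Sim}. For $\rho>0$, let
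\[
\Gamma:=\sup\big\{r^{\kappa}E(B_{r}(x))\ \big|\ B_{Pr}(x)\subset B_{\rho}\big\}.
\]
This number is finite because $\kappa>0$ and $E(B_{\rho})<+\infty$. Suppose that $B_{Pr}(x)\subset B_{\rho}$. Cover $B_{r}(x)$ by at most $N_{0}=N_{0}(n,P)$ balls $B_{r/P^{2}}(x_{i})$ with $x_{i}\in B_{r}(x)$. Since $B_{r}(x_{i})\subset B_{\rho}$, the balls $B_{r/P}(x_{i})$ are admissible in the definition of $\Gamma$. Hence \eqref{5-2} gives
\[
r^{\kappa}E(B_{r}(x))\leq N_{0}\big(\delta P^{\kappa}\Gamma+C_{\delta}P^{2\kappa}\big).
\]
With $\delta:=(2N_{0}P^{\kappa})^{-1}$ we obtain $\Gamma\leq C$, where $C$ is independent of $\rho$. In particular,
\[
\int_{B_{\rho/P}}|u|^{p+1}dx\leq C\rho^{-\kappa}\longrightarrow0\qquad\text{as }\rho\to+\infty.
\]
Thus $u\equiv0$, and the proof of Theorem \ref{Thm-Liouville} is complete.

\section{A priori estimates and existence}

From now on, constants may depend on the data listed in Theorem \ref{Thm-apriori}. Functions in $H^{2}_{0}(\Omega)$ are extended by zero.

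\begin{proof}[Proof of Theorem \ref{Thm-apriori}]
We follow the blow-up scheme of \cite{GS,RW}. Since pointwise boundary estimates are not available in all dimensions, we select the scale by means of the local energy.

\emph{Step 1. Rescaling.} Suppose that \eqref{H2} fails. Then there are solutions $(u_{j},t_{j})$, for admissible data $b_{\beta,j}$ and $f_{j}$, with $t_{j}+\|u_{j}\|_{H^{2}}\to+\infty$. Testing the equation with $u_{j}$ gives
\[
\|u_{j}\|_{H^{2}}^{2}\leq C\big(1+t_{j}^{2}+\|u_{j}\|_{p+1}^{p+1}\big),
\]
so $t_{j}+\|u_{j}\|_{p+1}\to+\infty$. Define
\[
Q_{j}(r):=r^{a+4}t_{j}+r^{\kappa}\max_{x\in\R^{n}}\int_{B_{r}(x)}|u_{j}|^{p+1}dy.
\]
The function $Q_{j}$ is continuous and increasing, and $Q_{j}(0+)=0$. Covering $\Omega$ by finitely many balls shows that $Q_{j}(r)\to+\infty$ for each fixed $r>0$. Hence there are $r_{j}\to0$ with $Q_{j}(r_{j})=1$. Let the maximum for $r=r_{j}$ be attained at $x_{j}$, where we may assume $\dist(x_{j},\Omega)\leq r_{j}$. Put
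\[
v_{j}(y):=r_{j}^{a}u_{j}(x_{j}+r_{j}y),\qquad\Omega_{j}:=r_{j}^{-1}(\Omega-x_{j}),\qquad\tau_{j}:=r_{j}^{a+4}t_{j}\in[0,1].
\]
Then
\begin{equation}\label{6-1}
\max_{z\in\R^{n}}\int_{B_{1}(z)}|v_{j}|^{p+1}dy=\int_{B_{1}}|v_{j}|^{p+1}dy=1-\tau_{j}.
\end{equation}
In $\Omega_{j}$, with $x=x_{j}+r_{j}y$, we have
\begin{equation}\label{6-2}
\Delta^{2}v_{j}=r_{j}^{a+4}f_{j}(x,r_{j}^{-a}v_{j})+\tau_{j}-\sum_{|\beta|\leq2}r_{j}^{4-|\beta|}b_{\beta,j}(x)\,\partial^{\beta}v_{j}.
\end{equation}
As $a+4=ap$, Lemma \ref{lem-Cacc} applies with a constant $\Lambda_{0}$ independent of $j$. By \eqref{6-1}, the sequence $v_{j}$ is bounded in $H^{2}_{loc}(\R^{n})$. Along a subsequence, $x_{j}\to\bar{x}\in\overline{\Omega}$, $\tau_{j}\to\tau$, and $v_{j}\to v$ weakly in $H^{2}_{loc}(\R^{n})$ and, by \eqref{sub}, strongly in $L^{p+1}_{loc}(\R^{n})$.

\emph{Step 2. The limit problem.} If $\dist(0,\partial\Omega_{j})\to+\infty$, then the sets $\Omega_{j}$ exhaust $O:=\R^{n}$, because $\dist(0,\Omega_{j})\leq1$. Otherwise, we may assume that these distances are bounded, so $\bar{x}\in\partial\Omega$. After a rotation, $\Omega$ is an epigraph near $\bar{x}$. The rescaled graph functions are equi-Lipschitz and bounded at the origin, so a subsequence converges locally uniformly to a Lipschitz function $\gamma$. In this case we put $O:=\Omega_{\gamma}$, and $v=0$ a.e.\ outside $O$.

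Let $c_{+}:=h(\bar{x})$ and $c_{-}:=k(\bar{x})$. By $(\mathbf{f})$, for every $\eps>0$ the first term on the right of \eqref{6-2} differs from $h(x)(v_{j}^{+})^{p}+k(x)(v_{j}^{-})^{p}$ by at most $\eps|v_{j}|^{p}+C_{\eps}r_{j}^{ap}$. The sum over $\beta$ tends to zero in $L^{2}_{loc}$. Therefore
\[
\Delta^{2}v=g(v)+\tau\quad\text{in }O,\qquad\int_{B_{1}}|v|^{p+1}dy=1-\tau.
\]
Since $O$ contains arbitrarily large balls, Lemma \ref{lem-test} forces $\tau=0$. Hence $v\not\equiv0$. This contradicts Lemma \ref{lem-int} if $O=\R^{n}$, and Theorem \ref{Thm-Liouville} if $O=\Omega_{\gamma}$. We have proved \eqref{H2}.

\emph{Step 3. The $L^{\infty}$ bound.} For $n\leq3$, \eqref{Linfty} follows from \eqref{H2} and the Sobolev embedding. For $4\leq n\leq7$, we use the following bounds on the Green's function $G$ of $\Delta^{2}$ in $H^{2}_{0}(\Omega)$. They hold in every bounded domain; see \cite{MM} for $n=4$ and \cite{Maz1,Maz2} for $n=5,6,7$:
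\[
|G(x,y)|\leq C\big(1+\big|\ln|x-y|\big|\big)\ \ \text{if }n=4,\qquad|G(x,y)|\leq C|x-y|^{4-n}\ \ \text{if }5\leq n\leq7.
\]
By \eqref{H2} and the equation, $|\Delta^{2}u|\leq C|u|^{p}+\Theta$ in $\Omega$, where $\|\Theta\|_{L^{2}(\Omega)}\leq C$. Since $n\leq7$, we have $\sup_{x}\|G(x,\cdot)\|_{L^{2}(\Omega)}\leq C$. Thus
\begin{equation}\label{6-3}
|u(x)|\leq C+C\int_{\Omega}|G(x,y)|\,|u(y)|^{p}dy.
\end{equation}
If $n=4$, then $\|u\|_{2p}\leq C$ by the Sobolev embedding, and \eqref{Linfty} follows.

Let $5\leq n\leq7$, and put $\sigma:=\frac4n-\frac{p-1}{p+1}>0$. Suppose that $\|u\|_{q}\leq C$ for some $q\geq p+1$. If $\frac pq<\frac4n$, then \eqref{6-3} and H\"{o}lder's inequality give \eqref{Linfty}. Otherwise $0\leq\frac pq-\frac4n\leq\frac1q-\sigma$, and Young's convolution inequality gives $\|u\|_{q_{1}}\leq C$, where $\frac{1}{q_{1}}=\frac1q-\frac\sigma2$. Starting from $q=p+1$, we reach the first case after finitely many steps.
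\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-existence}]
The operator $\mathcal{L}:H^{2}_{0}(\Omega)\to H^{-2}(\Omega)$ is a compact perturbation of the isomorphism $\Delta^{2}$. Being injective, it is an isomorphism. By \eqref{sub} and $(\mathbf{f})$, the map
\[
\Phi_{t}(u):=\mathcal{L}^{-1}\big(f(\cdot,u)+t\big)
\]
is completely continuous from $[0,+\infty)\times H^{2}_{0}(\Omega)$ to $H^{2}_{0}(\Omega)$. Let $\mathcal{B}_{\rho}$ be the ball of radius $\rho$ about $0$ in $H^{2}_{0}(\Omega)$, and take $T$ larger than the constant in \eqref{H2}. Then no $\Phi_{t}$ has a fixed point on $\partial\mathcal{B}_{T}$, and $\Phi_{T}$ has no fixed point at all. By homotopy invariance of the Leray-Schauder degree,
\[
\deg(\mathrm{Id}-\Phi_{0},\mathcal{B}_{T},0)=0.
\]
On the other hand, $|f(x,s)|\leq\eps|s|+C_{\eps}|s|^{p}$ for every $\eps>0$. Hence $\|\Phi_{0}(u)\|_{H^{2}}=o(\|u\|_{H^{2}})$ as $u\to0$, and $\deg(\mathrm{Id}-\Phi_{0},\mathcal{B}_{\rho},0)=1$ for small $\rho$. It follows that $\Phi_{0}$ has a fixed point in $\mathcal{B}_{T}\setminus\overline{\mathcal{B}_{\rho}}$, which is the desired solution.
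\end{proof}

\end{document}
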